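\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The fuzzy sphere is the ground state of the Myers potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp isoperimetric inequality for three elements of a compact simple Lie algebra, whose constant is given by the Dynkin index of the principal $\su(2)$. It follows that the irreducible fuzzy sphere is the unique global minimum of the potential of dielectric D-branes, as Myers proposed in 1999. The result holds for every matrix size and every simple gauge group. It extends to a larger class of fluxes, including those that support products of spheres, and to the potential with a mass term. The proofs use only root systems and require no physics.
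\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{Myers}, Myers observed that $N$ D0-branes in a constant background flux can lower their energy by expanding into a noncommutative, or ``fuzzy'', sphere. Every $N$-dimensional representation of $\su(2)$ gives a critical point of his potential. The irreducible one has the least energy among these, and he proposed that it is the ground state. The proposal is widely used and is supported by perturbative and numerical work, but we know of no proof that some other configuration does not lie lower. We give one here.

The problem can be stated without physics. Let $\g$ be a compact simple Lie algebra with an invariant inner product, and let $F$ be an alternating 3-form on Euclidean space $\R^d$, called the \emph{flux}. A \emph{configuration} is a linear map $\Phi \colon \R^d \to \g$. Writing $\Phi_1, \dots, \Phi_d$ for the images of an orthonormal basis, we put
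\[
E = \sum_{a<b} |[\Phi_a, \Phi_b]|^2
\quad\text{and}\quad
V = \sum_{a<b<c} F_{abc}\, \ip{\Phi_a, [\Phi_b, \Phi_c]}.
\]
Neither depends on the basis. The \emph{Myers potential} is
\begin{equation} \label{S.def}
S(\Phi) = E - 4V.
\end{equation}
Myers's own case is $\g = \su(N)$ and $F = e_1 \wedge e_2 \wedge e_3$. We allow more general fluxes.

\begin{defn} \label{split.def}
A flux is \emph{split} if it can be written as
\begin{equation} \label{split}
F = \sum_p \sum_{k \in K_p} c_k\, e_p \wedge f_k \wedge f'_k,
\end{equation}
where the index sets $K_p$ are disjoint, the vectors $e_p, f_k, f'_k$ together form an orthonormal family, and the $c_k$ are positive with maximum $1$.

A \emph{principal sphere} is a configuration $\Phi(v) = \sum_{a=1}^3 \ip{v, u_a} J_a$, where $u_1, u_2, u_3$ are orthonormal, $F(u_1, u_2, u_3) = 1$, and $J_1, J_2, J_3$ are standard generators of a principal $\su(2)$ subalgebra of $\g$ (see \ref{triples}).
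\end{defn}

In $\su(N)$, ``principal'' means irreducible on $\C^N$. The condition $\max c_k = 1$ only fixes a scale, since multiplying both $F$ and $\Phi$ by $\lambda$ multiplies $S$ by $\lambda^4$. Let $I(\g)$ denote the Dynkin index of the principal $\su(2)$. We prove:

\begin{thm} \label{MT}
For every compact simple $\g$ and every split flux, $S \ge -I(\g)/2$. Equality holds exactly at the principal spheres.
\end{thm}

For three elements there is a stronger statement, which does not refer to a metric on $\R^3$.

\begin{thm} \label{iso}
Let $X, Y, Z \in \g$, and let $\Gamma$ be the Gram matrix of $[Y,Z]$, $[Z,X]$, $[X,Y]$. Then
\[
\ip{Z, [X,Y]}^4 \le \tfrac12 I(\g) \det \Gamma.
\]
When the left side is not zero, equality holds if and only if $X, Y, Z$ span a principal $\su(2)$.
\end{thm}

\subsection*{Notation}
We fix a Cartan subalgebra $\ft$ of $\g$ and view the roots as vectors in $\ft$, writing $\alpha(Z) = \ip{\alpha, Z}$. The inner product is scaled so that long roots have squared length $2$; on $\su(N)$ it is $-\tr XY$. We write $\Delta$ for a set of simple roots and $n_\delta(\alpha)$ for the coefficient of $\delta \in \Delta$ in $\alpha$. An element $Z \in \ft$ is \emph{dominant} if $\delta(Z) \ge 0$ for all $\delta \in \Delta$. Sums over $\alpha$ run over the positive roots, and sums over $\delta$ run over $\Delta$.

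\begin{para} \textbf{Strategy and main results.}
We conjugate one coordinate $Z$ of the configuration into the dominant chamber. The cubic term then depends only on the numbers $\delta(Z)$ and on one further number $A_\delta$ for each simple root, and the quartic term is bounded below in terms of the same data. The resulting problem on the Dynkin diagram is solved in Proposition \ref{slice}. That gives Theorem \ref{iso}, and an average over choices of signs gives Theorem \ref{MT}. The constants are as follows \cite{Dynkin, Panyushev}:
\[
\begin{array}{cc|cc}
\text{type} & I(\g) & \text{type} & I(\g) \\ \hline
\mathrm{A}_n & n(n+1)(n+2)/6 & \mathrm{G}_2 & 28 \\
\mathrm{B}_n & n(n+1)(2n+1)/3 & \mathrm{F}_4,\ \mathrm{E}_6 & 156 \\
\mathrm{C}_n & n(4n^2-1)/3 & \mathrm{E}_7 & 399 \\
\mathrm{D}_n & n(n-1)(2n-1)/3 & \mathrm{E}_8 & 1240
\end{array}
\]
We also find the exact energy needed to break up the sphere (Proposition \ref{escape}) and the minima in the presence of any positive mass term (Theorem \ref{mass}). For fluxes that are not split we obtain only the weaker Proposition \ref{general}.
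\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Physics background}

The positions of $N$ D0-branes are described by $N$-by-$N$ hermitian matrices $X_1, \dots, X_9$. If the matrices commute, their joint eigenvalues are $N$ points of $\R^9$. In suitable units, the low-energy potential in a constant flux along the first three directions is
\begin{equation} \label{phys}
-\frac14 \sum_{a,b=1}^{9} \tr\, [X_a, X_b]^2 + \frac{2i}{3} \sum_{a,b,c=1}^3 \epsilon_{abc} \tr X_a X_b X_c .
\end{equation}
Adding scalar matrices to the $X_a$ is a translation and does not change \eqref{phys}, so we may take $X_a = i\Phi_a$ with $\Phi_a \in \su(N)$. Then \eqref{phys} equals $S/2$, and Theorem \ref{MT} reads:

\begin{cor}
The minimum of \eqref{phys} is $-N(N^2-1)/24$. Up to translation, it is attained exactly when $X_1, X_2, X_3$ are the angular momentum matrices of spin $(N-1)/2$ in some orthonormal basis of $\C^N$ and the other $X_a$ vanish.
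\end{cor}

\subsection*{Earlier work}
The same function is the effective action for branes on the 3-sphere found by Alekseev, Recknagel, and Schomerus \cite{ARS}, and it is the bosonic action of the Yang--Mills--Chern--Simons matrix model. Jatkar, Mandal, Wadia, and Yogendran \cite{JMWY} studied small fluctuations about the $\su(2)$ solutions and the decay of the reducible ones. Azuma, Bal, Nagao, and Nishimura \cite{ABNN} found that the single sphere dominates at large flux, using one-loop calculations and Monte Carlo simulation. Austing and Wheater \cite{AW} studied convergence of the matrix integral.

Other fluxes were considered by Trivedi and Vaidya \cite{TV}, who constructed critical points that are products of fuzzy spheres or fuzzy coset spaces. The products occur for split fluxes such as $e_1 \wedge e_2 \wedge e_3 + e_4 \wedge e_5 \wedge e_6$; see also \cite{ABNN2}. Theorem \ref{MT} shows that a single sphere is the ground state for these too.

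\subsection*{Why completing the square is not enough}
Take $d = 3$ and $F = e_1 \wedge e_2 \wedge e_3$, and put $|\Phi|^2 = \sum |\Phi_a|^2$. For every real $s$,
\begin{equation} \label{square}
\sum_{(a,b,c)\ \mathrm{cyclic}} \bigl| [\Phi_b, \Phi_c] - s\Phi_a \bigr|^2 = E - 6sV + s^2 |\Phi|^2 .
\end{equation}
With $s = 2/3$ this gives only $S \ge -\frac49 |\Phi|^2$. The right side is not controlled by $E$, which vanishes on all commuting configurations. The identity also treats all $\su(2)$ subalgebras alike, whereas a sharp bound has to single out the principal one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Root planes and the principal $\su(2)$}

\begin{para} \label{planes}
Every element of $\g$ is conjugate to a dominant one. There is an orthogonal decomposition $\g = \ft \oplus \bigoplus_\alpha \g_\alpha$, where each $\g_\alpha$ is a plane with an orthogonal complex structure $\jj$ such that
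\[
[Z, X] = \alpha(Z)\, \jj X \quad \text{for $Z \in \ft$ and $X \in \g_\alpha$.}
\]
We write $X_\ft$ and $X_\alpha$ for the components of $X \in \g$. The identity $\ip{Z, [X,Y]} = \ip{[Z,X], Y}$ gives
\begin{equation} \label{tpart}
[X,Y]_\ft = \sum_\alpha \ip{\jj X_\alpha, Y_\alpha}\, \alpha .
\end{equation}
For $X \in \g_\alpha$, the element $X - i\jj X$ lies in the root space of $\alpha$ in $\g \otimes \C$, and its complex conjugate lies in that of $-\alpha$.
\end{para}

\begin{para} \label{positive}
Let $(\omega_\delta)$ be the basis of $\ft$ dual to $\Delta$, and put $\rho = \sum \omega_\delta$. Thus $\delta(\rho) = 1$ for all $\delta \in \Delta$. We use two standard facts \cite[Ch.~VI]{Bourbaki}. First, distinct simple roots have nonpositive inner product. Second, as $\g$ is simple, $\ip{\omega_\gamma, \omega_\delta} > 0$ for all $\gamma, \delta \in \Delta$. By the second fact, two nonzero dominant elements have positive inner product, and all the coefficients of $\rho$ in the basis $\Delta$ are positive.
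\end{para}

\begin{para} \label{triples}
A \emph{triple} is $(J_1, J_2, J_3) \in \g^3$ with $[J_1, J_2] = J_3$, $[J_2, J_3] = J_1$, and $[J_3, J_1] = J_2$. Its members are orthogonal and of equal length, and its \emph{Dynkin index} is $2|J_3|^2$. The triple, or the subalgebra it spans, is \emph{principal} if $J_3$ is conjugate to $\rho$. Principal triples exist and are all conjugate \cite{Dynkin, Kostant}. In particular,
\begin{equation} \label{index}
I(\g) = 2|\rho|^2 .
\end{equation}
For $\su(N)$, the matrix $-i\rho$ is diagonal with entries $\frac{N-1}2, \frac{N-3}2, \dots, \frac{1-N}2$, so $|\rho|^2 = N(N^2-1)/12$.
\end{para}

\begin{eg} \label{sphere}
Let $\Phi(v) = \sum \ip{v, u_a} J_a$ with $u_1, u_2, u_3$ orthonormal and $(J_a)$ a principal triple. Then $E = 3|\rho|^2$ and $V = F(u_1, u_2, u_3)\, |\rho|^2$. So $S(\Phi) = -|\rho|^2$ if and only if $\Phi$ is a principal sphere.
\end{eg}

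%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Slicing along the simple roots} \label{slice.sec}

In this section we fix elements $Z, X_1, Y_1, \dots, X_m, Y_m$ of $\g$ and numbers $c_1, \dots, c_m \in [0,1]$, and put
\[
M = \sum_k c_k [X_k, Y_k], \qquad
P = \sum_k \bigl( |[Z, X_k]|^2 + |[Z, Y_k]|^2 \bigr), \qquad
W_k = X_k - iY_k .
\]

\begin{prop} \label{slice}
We have
\begin{equation} \label{slice.eq}
\ip{Z, M}^2 \le \tfrac12\, |\rho|\, |M|\, P .
\end{equation}
If equality holds, $\ip{Z,M} > 0$, and $Z$ is dominant, then:
\begin{enumerate}
\item $Z$ and $M$ are positive multiples of $\rho$.
\item $X_{k,\alpha} = Y_{k,\alpha} = 0$ for $\alpha \notin \Delta$, and $Y_{k,\delta} = \jj X_{k,\delta}$ for $\delta \in \Delta$.
\item For each $\delta \in \Delta$ there is a $k$ with $X_{k,\delta} \ne 0$, and $c_k = 1$ for every such $k$.
\end{enumerate}
\end{prop}

\begin{proof}
After conjugating, we may assume that $Z$ is dominant. Put $z_\delta = \delta(Z) \ge 0$ and
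\[
a_\alpha = \sum_k c_k \ip{\jj X_{k,\alpha}, Y_{k,\alpha}}, \quad
b_\alpha = \frac12 \sum_k \bigl( |X_{k,\alpha}|^2 + |Y_{k,\alpha}|^2 \bigr), \quad
A_\delta = \sum_\alpha n_\delta(\alpha)\, a_\alpha .
\]
Then $|a_\alpha| \le b_\alpha$. By \eqref{tpart}, $M_\ft = \sum a_\alpha \alpha = \sum A_\delta \delta$. Hence $\ip{Z,M} = \sum z_\delta A_\delta$, and Cauchy--Schwarz gives
\begin{equation} \label{step1}
\ip{Z,M}^2 \le \Bigl( \sum_\delta z_\delta |A_\delta| \Bigr)^2 \le \Bigl( \sum_\delta |A_\delta| \Bigr) \Bigl( \sum_\delta z_\delta^2 |A_\delta| \Bigr).
\end{equation}
We bound the two factors on the right in turn.

Put $M_+ = \sum |A_\delta|\, \delta$. Distinct simple roots have nonpositive inner product, so $|M_+| \le |M_\ft|$. Therefore
\begin{equation} \label{step2}
\sum_\delta |A_\delta| = \ip{\rho, M_+} \le |\rho|\, |M_+| \le |\rho|\, |M_\ft| \le |\rho|\, |M| .
\end{equation}

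The $n_\delta(\alpha)$ are nonnegative integers and the $z_\delta$ are nonnegative, so
$\alpha(Z)^2 = \bigl( \sum_\delta n_\delta(\alpha) z_\delta \bigr)^2 \ge \sum_\delta n_\delta(\alpha) z_\delta^2$. Therefore
\begin{equation} \label{step3}
\sum_\delta z_\delta^2 |A_\delta| \le \sum_\delta z_\delta^2 \sum_\alpha n_\delta(\alpha)\, b_\alpha \le \sum_\alpha \alpha(Z)^2\, b_\alpha = \frac{P}2 .
\end{equation}
This proves \eqref{slice.eq}.

Suppose that equality holds and $\ip{Z,M} > 0$. Then every inequality in \eqref{step1}--\eqref{step3} is an equality. By \eqref{step2}, $M$ lies in $\ft$ and $M_+$ is a positive multiple of $\rho$, so no $A_\delta$ is zero by \ref{positive}. The second equality in \eqref{step1} now says that the $z_\delta$ are all equal, necessarily to a positive number, and the first says that all $A_\delta$ are positive. This is (1).

For a root of height $h$ we now have $\alpha(Z)^2 = h \sum_\delta n_\delta(\alpha) z_\delta^2$. So the second equality in \eqref{step3} forces $b_\alpha = 0$ for $\alpha \notin \Delta$, and then the first gives $a_\delta = A_\delta = b_\delta > 0$. Comparing $a_\delta$ and $b_\delta$ term by term, we see that for each $k$ either $X_{k,\delta} = Y_{k,\delta} = 0$, or $c_k = 1$ and $Y_{k,\delta} = \jj X_{k,\delta}$. This gives (2) and (3).
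\end{proof}

\begin{rmk}
The argument imitates Schwarz symmetrization. One may think of $A_\delta$ as the area of a horizontal slice of a solid and of $z_\delta$ as its thickness. Estimate \eqref{step2} is a root-system form of the one behind Henrici's bound for the departure of a matrix from normality \cite{Henrici}, in which the constant $(N^3-N)/12$ also appears.
\end{rmk}

\begin{cor} \label{additive}
We have $4\ip{Z,M} \le P + |M|^2 + |\rho|^2$. If equality holds and $Z$ is dominant, then $Z = M = \rho$, and statements \textup{(2)} and \textup{(3)} of Proposition \ref{slice} hold.
\end{cor}

\begin{proof}
By \eqref{slice.eq}, $\ip{Z,M}$ is at most the geometric mean of $P/2$, $P/2$, $|M|^2$, and $|\rho|^2$, hence at most their arithmetic mean. In case of equality, all four numbers and $\ip{Z,M}$ are equal to $|\rho|^2$, and equality holds in \eqref{slice.eq}. Now apply (1).
\end{proof}

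Two more lemmas are needed, one to compare $|M|^2$ with the quartic term and one to finish the analysis of equality.

\begin{lem} \label{kahler}
Let $E_0$ be the sum of $|[U, U']|^2$ over the unordered pairs from the list $X_1, Y_1, \dots, X_m, Y_m$. Then $|M|^2 \le E_0$. If equality holds, the $W_k$ commute.
\end{lem}

\begin{proof}
Invariance of the inner product and the Jacobi identity give
\[
\ip{[X_k, Y_k], [X_l, Y_l]} = \ip{[X_k, X_l], [Y_k, Y_l]} - \ip{[X_k, Y_l], [Y_k, X_l]} .
\]
Since $|[W_k, W_l]|^2 = |[X_k, X_l] - [Y_k, Y_l]|^2 + |[X_k, Y_l] + [Y_k, X_l]|^2$, we obtain
\[
E_0 = \Bigl| \sum_k [X_k, Y_k] \Bigr|^2 + \sum_{k<l} |[W_k, W_l]|^2 .
\]
(This is the familiar decomposition into D-terms and F-terms.) Replacing each $Y_k$ by $s_k Y_k$ with $s_k = \pm 1$, we see that $M_s := \sum s_k [X_k, Y_k]$ satisfies $|M_s|^2 \le E_0$. Now $M$ is the convex combination of the $M_s$ with weights $\prod_k (1 + s_k c_k)/2$, so $|M|^2 \le E_0$. The weight of $s = (1, \dots, 1)$ is positive, so equality forces $|M_s|^2 = E_0$ for this $s$, that is, $[W_k, W_l] = 0$ for all $k$ and $l$.
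\end{proof}

\begin{lem} \label{rigid}
Suppose that statements \textup{(1)--(3)} of Proposition \ref{slice} hold and that the $W_k$ commute. Then there are a principal triple $(J_1, J_2, \rho)$ and numbers $w_k \in \C$ such that $W_k = w_k (J_1 - iJ_2)$ for all $k$ and $M = \sum |w_k|^2 \rho$.
\end{lem}

\begin{proof}
Choose root vectors $x_\delta \in \g \otimes \C$. By (2) and \ref{planes}, we can write
\[
W_k = t_k + \sum_\delta w_{k\delta}\, x_\delta \quad \text{with $t_k \in \ft \otimes \C$.}
\]
By (3), the vector $\mathbf{w}_\delta = (w_{k\delta})_k \in \C^m$ is not zero, and $c_k w_{k\delta} = w_{k\delta}$. Put $\mathbf{t}_\delta = (\delta(t_k))_k \in \C^m$.

The $x_\delta$-component of $[W_k, W_l] = 0$ says that $\delta(t_k) w_{l\delta} = \delta(t_l) w_{k\delta}$, so $\mathbf{t}_\delta$ is a multiple of $\mathbf{w}_\delta$. On the other hand, $\sum c_k [W_k, \overline{W}_k] = 2iM$ lies in $\ft \otimes \C$. A difference of simple roots is not a root, so the $x_\delta$-component of this equation says that $\sum_k \overline{\delta(t_k)}\, w_{k\delta} = 0$. Thus $\mathbf{t}_\delta$ is also orthogonal to $\mathbf{w}_\delta$, and must be zero. As this holds for every $\delta$, all $t_k$ vanish.

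If $\gamma$ and $\delta$ are adjacent in the Dynkin diagram, then $[x_\gamma, x_\delta] \ne 0$, and the corresponding component of $[W_k, W_l] = 0$ shows that $\mathbf{w}_\gamma$ and $\mathbf{w}_\delta$ are proportional. The diagram is connected, so $W_k = w_k W$ for a single linear combination $W$ of the $x_\delta$. Write $W = J_1 - iJ_2$ with $J_1, J_2 \in \g$. Then $[\rho, J_1] = J_2$, $[J_2, \rho] = J_1$, and $M = \sum |w_k|^2\, [J_1, J_2]$. By (1), we can rescale $W$ so that $[J_1, J_2] = \rho$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The isoperimetric inequality for three elements}

\begin{proof}[Proof of Theorem \ref{iso}]
Applying a matrix $A \in \mathrm{GL}_3(\R)$ to $(X, Y, Z)$ multiplies $\ip{Z, [X,Y]}$ by $\det A$ and applies the cofactor matrix of $A$ to the three brackets. So both sides of the inequality are multiplied by $(\det A)^4$.

If $\Gamma$ is singular, a nontrivial linear combination of the brackets vanishes. Every element of $\wedge^2 \R^3$ is decomposable, so we may assume that $[X,Y] = 0$, and both sides are zero.

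Otherwise, since every matrix of positive determinant is a cofactor matrix, we may assume that $\Gamma$ is the identity. Using $A = -1$ if necessary, we may also assume that $\ip{Z, [X,Y]} \ge 0$. Apply Proposition \ref{slice} with $m = 1$ and $c_1 = 1$. Here $|M| = 1$ and $P = 2$, so $\ip{Z, [X,Y]}^2 \le |\rho|$. By \eqref{index}, this is the required inequality. If equality holds, Lemma \ref{rigid} shows that $X, Y, Z$ span a principal $\su(2)$. Conversely, both sides equal $|\rho|^8$ for a principal triple.
\end{proof}

For $d = 3$ and $F = e_1 \wedge e_2 \wedge e_3$ we have $E = \tr \Gamma$, and so
\begin{equation} \label{VE}
V^4 \le |\rho|^2\, (E/3)^3 .
\end{equation}
The slicing argument also describes $S$ at infinity in this case. For $\delta \in \Delta$, let $\rho_\delta$ be the orthogonal projection of $\rho$ on the span of $\Delta \setminus \{\delta\}$, and put $R = \max_\delta |\rho_\delta|^2$. By \ref{positive}, $R < |\rho|^2$.

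\begin{prop} \label{escape}
For $d = 3$ and $F = e_1 \wedge e_2 \wedge e_3$, we have $\liminf_{|\Phi| \to \infty} S(\Phi) = -R$.
\end{prop}

\begin{proof}
The semisimple subalgebra with simple roots $\Delta \setminus \{\delta\}$ has a principal triple with $J_3 = \rho_\delta$. Adding a multiple of $\omega_\delta$ to $J_3$ changes neither $E$ nor $V$. So $S$ takes the value $-|\rho_\delta|^2$ on an unbounded set.

Conversely, take a sequence with $|\Phi| \to \infty$ and $S \le 0$. By \eqref{VE}, $E$ is bounded. After passing to a subsequence, permuting the coordinates cyclically, and conjugating, we may assume that $Z = \Phi_3$ is dominant and that $z_\delta \to \infty$ for a fixed $\delta$. We use the notation of Proposition \ref{slice} with $(X_1, Y_1) = (\Phi_1, \Phi_2)$ and $c_1 = 1$, so that $E = P + |M|^2$. By \eqref{step3}, both $A_\delta$ and $z_\delta A_\delta$ tend to zero. Hence $V = \sum_{\gamma \ne \delta} z_\gamma A_\gamma + o(1)$, and as in \eqref{step2},
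\[
\sum_{\gamma \ne \delta} |A_\gamma| \le |\rho_\delta|\, \Bigl| \sum_{\gamma \ne \delta} A_\gamma \gamma \Bigr| \le |\rho_\delta|\, |M| + o(1).
\]
Cauchy--Schwarz and \eqref{step3} give $V^2 \le \frac12 |\rho_\delta|\, |M|\, P + o(1)$. As in Corollary \ref{additive}, we conclude that $4V \le E + |\rho_\delta|^2 + o(1)$.
\end{proof}

For $\su(N)$, the maximum $R$ occurs at an end of the Dynkin diagram. So the lowest energy at infinity is reached by removing one brane, and it lies $N(N-1)/8$ above the minimum of \eqref{phys}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ground state for a split flux}

Applying Corollary \ref{additive} separately for each $p$ in \eqref{split} would cost one $|\rho|^2$ each time. We avoid this loss by slicing in all the directions $\sum \pm e_p$ and averaging.

\begin{proof}[Proof of Theorem \ref{MT}]
With $F$ as in \eqref{split}, put
\[
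Z_p = \Phi(e_p), \quad X_k = \Phi(f_k), \quad Y_k = \Phi(f'_k), \quad M_p = \sum_{k \in K_p} c_k [X_k, Y_k],
\]
so that $V = \sum \ip{Z_p, M_p}$. Extend the $e_p, f_k, f'_k$ to an orthonormal basis of $\R^d$, and write $U_l$ for the images of the added vectors. We sort the terms of $E$ as
\[
E = P + \sum_p E_p + D .
\]
Here $P$ collects the brackets of any $Z_p$ with any $X_k$ or $Y_k$, and $E_p$ collects the brackets among the $X_k, Y_k$ with $k \in K_p$. The remainder $D$ consists of the brackets $[Z_p, Z_q]$, the brackets between $X$'s and $Y$'s from different sets $K_p$, and the brackets involving some $U_l$.

For each choice of signs $\eps = (\eps_p)$, apply Corollary \ref{additive} to $Z_\eps = \sum \eps_p Z_p$ and to all the pairs $(X_k, \eps_p Y_k)$, where $k \in K_p$. The element $M$ is then $M_\eps = \sum \eps_p M_p$, and we get
\begin{equation} \label{signs}
4 \ip{Z_\eps, M_\eps} \le \sum_k \bigl( |[Z_\eps, X_k]|^2 + |[Z_\eps, Y_k]|^2 \bigr) + |M_\eps|^2 + |\rho|^2 .
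\end{equation}
When we average over $\eps$, the terms containing $\eps_p \eps_q$ with $p \ne q$ cancel. With Lemma \ref{kahler}, this gives
\[
4V \le P + \sum_p |M_p|^2 + |\rho|^2 \le E - D + |\rho|^2 .
\]
So $S \ge -|\rho|^2 = -I(\g)/2$. Principal spheres attain this value by Example \ref{sphere}.

\smallskip
Suppose now that $S(\Phi) = -|\rho|^2$. Then $D = 0$, $|M_p|^2 = E_p$ for all $p$, and \eqref{signs} is an equality for every $\eps$. The $Z_p$ commute because $D = 0$, so we may assume that they lie in $\ft$ and that their sum is dominant. By Corollary \ref{additive} with all signs positive, $\sum Z_p = \sum M_p = \rho$, and statements (2) and (3) of Proposition \ref{slice} hold.

We claim that only one $Z_p$ is nonzero. Write $Y'_k$ for the projection of $Y_k$ on $\ft^\perp$. For any $\eps$, apply Corollary \ref{additive} with a set of simple roots for which $Z_\eps$ is dominant. It shows that
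\begin{equation} \label{alleps}
|Z_\eps| = |\rho| \quad \text{and} \quad [Z_\eps, X_k] = \eps_p Y'_k \quad \text{for $k \in K_p$,}
\end{equation}
and these statements do not mention the simple roots. Multiplying the second by $\eps_q$ and averaging over $\eps$, we find
\begin{equation} \label{blocks}
[Z_q, X_k] = \begin{cases} Y'_k & \text{if $k \in K_q$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
Given $\delta \in \Delta$, choose $k$ with $X_{k,\delta} \ne 0$. Since $Y_{k,\delta} = \jj X_{k,\delta}$, the $\g_\delta$-component of \eqref{blocks} shows that $\delta(Z_q)$ is $0$ or $1$. So every $Z_q$ is dominant. Averaging the square of the first equation in \eqref{alleps} gives $\sum |Z_p|^2 = |\rho|^2 = |\sum Z_p|^2$. Nonzero dominant elements have positive inner product, and the claim follows.

Say $Z_1 = \rho$. For $k \notin K_1$, \eqref{blocks} gives $Y'_k = 0$, so $X_k$ and $Y_k$ lie in $\ft$ by (2). Each $U_l$ commutes with the regular element $\rho$, so it too lies in $\ft$. As $D = 0$, all these elements of $\ft$ commute with the $X_k$ for $k \in K_1$. By (3) they are killed by every simple root, so they are zero.

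Only the terms with $p = 1$ remain. The $W_k$ commute by Lemma \ref{kahler}, so Lemma \ref{rigid} gives $W_k = w_k (J_1 - iJ_2)$ with $\sum |w_k|^2 = 1$. Writing $w_k = \xi_k + i\eta_k$, we have
\[
\Phi(v) = \ip{v, u_1} J_1 + \ip{v, u_2} J_2 + \ip{v, e_1} \rho,
\]
where $u_1 = \sum (\xi_k f_k - \eta_k f'_k)$ and $u_2 = \sum (\eta_k f_k + \xi_k f'_k)$. The vectors $u_1, u_2, e_1$ are orthonormal, so $\Phi$ is a principal sphere by Example \ref{sphere}.
\end{proof}

\begin{rmk}
A 3-form on $\R^5$ is the Hodge dual of a 2-form, so it equals $e_5 \wedge (a\, e_1 \wedge e_2 + b\, e_3 \wedge e_4)$ in a suitable orthonormal basis. After scaling, Theorem \ref{MT} therefore covers every nonzero flux when $d \le 5$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adding a mass term}

Take $d = 3$ and $F = e_1 \wedge e_2 \wedge e_3$, and put $S_\mu = S + \mu |\Phi|^2$. For $\mu < 0$, commuting configurations show that $S_\mu$ is not bounded below.

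\begin{thm} \label{mass}
For $0 \le \mu < 4/9$, put $s = \bigl(1 + \sqrt{1 - 2\mu}\bigr)/2$. The minimum of $S_\mu$ is $-s^3 (3s-2)\, I(\g)/2$, attained exactly at $s$ times a principal triple. For $\mu \ge 4/9$ the minimum is $0$. It is attained exactly at $2/3$ times an arbitrary (possibly zero) triple if $\mu = 4/9$, and only at $\Phi = 0$ if $\mu > 4/9$.
\end{thm}

\begin{proof}
The function $S_{4/9}$ is the sum of squares \eqref{square} with $s = 2/3$, which settles the case $\mu \ge 4/9$. For $\mu < 4/9$ we have $2/3 < s \le 1$ and $\mu = 2s(1-s)$. The number $\theta = 2(1-s)/s$ lies in $[0,1)$, and
\[
S_\mu(\Phi) = (1 - \theta)\, s^4\, S(\Phi/s) + \theta \bigl( E - 6sV + s^2 |\Phi|^2 \bigr).
\]
By Theorem \ref{MT}, the first term is least exactly when $\Phi/s$ is a principal triple. By \eqref{square}, the second is nonnegative and vanishes there. Finally, $(1-\theta) s^4 = s^3 (3s-2)$.
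\end{proof}

Up to scaling, the bosonic action of the polarised IKKT model \cite{Bonelli, HL} is $S_{3/8}$ plus nonnegative terms involving seven further massive matrices. So Theorem \ref{mass} also identifies the absolute minimum of that action.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relaxing the hypothesis on the flux}

Now let $F$ be any flux, scaled so that its maximum on orthonormal triples of vectors is $1$. We do not determine the minimum of $S$ in this generality. We can bound it within a factor independent of $\g$, and we can bound the size of the critical points sharply. The second bound extends Dynkin's theorem that the marks $2\delta(J_3)$ of a triple are at most $2$ \cite[\S8]{Dynkin}.

\begin{prop} \label{general}
We have $-(d/3)^4\, I(\g)/2 \le \inf S \le -I(\g)/2$. If $\Phi$ is a critical point of $S$ whose image has zero centralizer in $\g$, and $u \in \R^d$ is a unit vector, then the dominant conjugate $Z$ of $\Phi(u)$ satisfies $\delta(Z) \le 1$ for all $\delta \in \Delta$.
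\end{prop}

\begin{proof}
The upper bound is Example \ref{sphere}. For a unit vector $u$, the contraction $\iota_u F$ has a normal form $\sum c_k f_k \wedge f'_k$ with $0 \le c_k \le 1$. So $u \wedge \iota_u F$ is $\lambda$ times a split flux for some $\lambda \in [0,1]$. Now $F$ is the average of the $d$ forms $\frac{d}{3}\, e_a \wedge \iota_{e_a} F$, and $S$ is an affine function of $F$. The lower bound follows from Theorem \ref{MT} by scaling.

For the last claim, we may assume that $Z = \Phi(u)$. We may also assume that the $f_k, f'_k$ form a basis of $u^\perp$, after adding a coordinate on which $F$ and $\Phi$ vanish. In the notation of \S\ref{slice.sec}, the terms of $S$ that involve $Z$ are $P - 4\ip{Z,M}$. Their derivative in the direction $\omega_\delta$ is zero, which says that $\sum_\alpha n_\delta(\alpha)\, \alpha(Z)\, b_\alpha = A_\delta$. Put $B = \sum_\alpha n_\delta(\alpha)\, b_\alpha$. The left side is at least $\delta(Z) B$ and the right side is at most $B$. If $B$ were zero, $\omega_\delta$ would centralize the image of $\Phi$. Hence $\delta(Z) \le 1$.
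\end{proof}

\begin{rmk}
Theorem \ref{MT} does not hold as stated for all fluxes. Take $\R^d = \g = \su(3)$ and $F(x,y,z) = \ip{x, [y,z]}/\sqrt2$. The configuration $\Phi = \mathrm{id}/\sqrt2$ has $E = 6$ and $V = 2$, so $S = -2 = -I(\g)/2$, yet it is not a sphere. We do not know whether the inequality $S \ge -I(\g)/2$ holds for every flux.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

A comparison of Dynkin indices shows that the irreducible fuzzy sphere has the least energy among the solutions that come from $\su(2)$. Theorem \ref{MT} shows that it has the least energy among all configurations, and that nothing else ties with it. This confirms Myers's proposal for every $N$. The same conclusion holds for every compact simple gauge group and every split flux, with the principal $\su(2)$ in place of the irreducible representation.

\begin{thebibliography}{99}

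\bibitem{ARS}
A.~Yu.~Alekseev, A.~Recknagel, and V.~Schomerus, \emph{Brane dynamics in background fluxes and non-commutative geometry}, JHEP \textbf{05} (2000), 010.

\bibitem{AW}
P.~Austing and J.~F.~Wheater, \emph{Adding a Myers term to the IIB matrix model}, JHEP \textbf{11} (2003), 009.

\bibitem{ABNN}
T.~Azuma, S.~Bal, K.~Nagao, and J.~Nishimura, \emph{Nonperturbative studies of fuzzy spheres in a matrix model with the Chern--Simons term}, JHEP \textbf{05} (2004), 005.

\bibitem{ABNN2}
T.~Azuma, S.~Bal, K.~Nagao, and J.~Nishimura, \emph{Perturbative versus nonperturbative dynamics of the fuzzy $S^2 \times S^2$}, JHEP \textbf{09} (2005), 047.

\bibitem{Bonelli}
G.~Bonelli, \emph{Matrix strings in pp-wave backgrounds from deformed super Yang--Mills theory}, JHEP \textbf{08} (2002), 022.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

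\bibitem{Dynkin}
E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{HL}
S.~A.~Hartnoll and J.~Liu, \emph{The polarised IKKT matrix model}, arXiv:2409.18706.

\bibitem{Henrici}
P.~Henrici, \emph{Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. \textbf{4} (1962), 24--40.

\bibitem{JMWY}
D.~P.~Jatkar, G.~Mandal, S.~R.~Wadia, and K.~P.~Yogendran, \emph{Matrix dynamics of fuzzy spheres}, JHEP \textbf{01} (2002), 039.

\bibitem{Kostant}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{Myers}
R.~C.~Myers, \emph{Dielectric-branes}, JHEP \textbf{12} (1999), 022.

\bibitem{Panyushev}
D.~I.~Panyushev, \emph{On the Dynkin index of a principal $\mathfrak{sl}_2$-subalgebra}, Adv. Math. \textbf{221} (2009), 1115--1121.

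\bibitem{TV}
S.~P.~Trivedi and S.~Vaidya, \emph{Fuzzy cosets and their gravity duals}, JHEP \textbf{09} (2000), 041.

\end{thebibliography}

\end{document}
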